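\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\spa}[1]{\mathrm{span}(#1)}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Calibrated and parallel structures via the cross product]{Calibrated and parallel structures on almost Abelian Lie algebras via the cross product}
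\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Freibert's classification of the seven-dimensional almost Abelian Lie algebras with calibrated or parallel $\G_2$- or $\G_2^*$-structures. It rests on the formula for the length of the cross product. One argument over the algebra $\bR[j]/(j^2-\lambda)$ covers every signature of the Abelian ideal, including the degenerate one. The curvature and holonomy of the parallel structures are read off from a formula in $2\times 2$-matrices.
\end{abstract}

\maketitle

\section{Introduction}
A $\G_2$- or $\G_2^*$-structure on a seven-manifold is a three-form $\varphi$ modelled at each point on the multiplication of the imaginary octonions or split octonions. It determines a metric $g$, which is Riemannian in the first case and of signature $(3,4)$ in the second. One calls $\varphi$ \emph{calibrated} if $d\varphi=0$ and \emph{parallel} if $\nabla\varphi=0$ for the Levi-Civita connection of $g$.

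Many examples are left-invariant structures on Lie groups whose Lie algebra $\g$ is \emph{almost Abelian}, that is, has an Abelian ideal $\uf$ of codimension one. Freibert \cite{F2} determined which of these Lie algebras carry calibrated or parallel structures. He also showed that the parallel structures are flat if $\uf$ is non-degenerate, and that otherwise their holonomy is Abelian of dimension at most two. The Riemannian part of this classification is used and refined in \cite{L}, \cite{Mo} and \cite{P}. For the holonomy of more general left-invariant $\G_2^*$-structures, see \cite{FK} and \cite{BFK}.

The proof in \cite{F2} starts from the orbits of $\G_2$ and $\G_2^*$ on lines \cite{Br}. For each orbit, it computes the restrictions of $\varphi$ and $\star\varphi$ to a model hyperplane and quotes their stabilizers from the literature. The parallel case needs in addition the theorem that a closed and coclosed structure is parallel \cite{FG}, \cite{Br}, a list of normal forms in $\mathfrak{u}(1,2)$, and a long curvature calculation which is left to computer algebra. Freibert \cite{F3} later recovered the characterization of the parallel structures from a general theory of torsion-free $H$-structures, based on first prolongations.

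In this article, we prove the four classification theorems of \cite{F2} (Theorems 3.1, 3.6, 3.10 and 3.11 there) without any of these inputs. We use the identity
\[
g(x\times y,x\times y)=g(x,x)g(y,y)-g(x,y)^2
\]
for the cross product, and textbook formulas for left-invariant metrics. There are two steps. First, the cross product with a normal vector turns $\uf$ into a free module of rank three over $\bR[j]/(j^2-\lambda)$, and $\varphi|_{\uf}$ becomes the imaginary part of the determinant. A commutator with $j$ then yields its stabilizer for all $\lambda$ at once. This settles the calibrated case. Second, a skew-symmetric endomorphism annihilates $\varphi$ as soon as it annihilates $\varphi$ along one hyperplane. Hence a calibrated structure is parallel exactly when the second fundamental form of $\uf$ satisfies one linear condition, and the Hodge dual of $\varphi$ never appears. The same form gives the curvature, for all parameters and not only in the nilpotent case. We do not revisit the examples in \cite{F2} or the lists of nilpotent Lie algebras deduced there from the theorems.

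Several ingredients have predecessors. The cross product with a normal vector goes back to Calabi \cite{Ca} and Gray \cite{Gr}, and Sagerschnig and Willse \cite{SW} study it simultaneously for positive, negative and null vectors. The stabilizers in Lemma \ref{le:stab} are known from Hitchin \cite{H} and Van\v{z}ura \cite{V}, and the latter also works with the three two-dimensional algebras. Our proof of that lemma adapts the familiar fact that derivations normalize the centroid. Identity \eqref{eq:FG} appears in \cite{FG}. The reduction of $d\varphi=0$ to $\uf$ is that of \cite{F1}, \cite{F2}, and Witt bases are taken from \cite{K}, \cite{F2}. Working with the connection instead of forms is also the point of view of \cite{F3}. All of these facts are proved below in the form in which we need them.

Section \ref{sec:prelim} contains the linear algebra and the criteria for being calibrated or parallel. Section \ref{sec:class} contains the classifications. The calibrated case, in Subsection \ref{subsec:cal}, depends only on Lemmas \ref{le:det} and \ref{le:stab} and Proposition \ref{pro:crit} (a). Parallel structures are treated in Subsections \ref{subsec:nondeg} and \ref{subsec:deg}.

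\section{$\G_2^{\epsilon}$-structures and almost Abelian Lie algebras}\label{sec:prelim}
\subsection{$\G_2^{\epsilon}$-structures and hyperplanes}
\begin{definition}
Let $\epsilon\in\{-1,1\}$ and let $V$ be a real vector space of dimension seven. A \emph{$\G_2^{\epsilon}$-structure} on $V$ is a three-form which in some basis reads
\[
\varphi=-\epsilon\left(e^{127}+e^{347}\right)+e^{567}+e^{135}-e^{146}-e^{236}-e^{245}.
\]
We write $\G_2$ for $\G_2^{-1}$ and $\G_2^*$ for $\G_2^1$.
\end{definition}
The metric $g=-\epsilon\sum_{i\leq 4}(e^i)^2+\sum_{i\geq 5}(e^i)^2$ depends only on $\varphi$, and the \emph{cross product} is defined by $g(x\times y,z)=\varphi(x,y,z)$. The multiplicativity of the norm of the (split) octonions says that
\begin{equation}\label{eq:norm}
g(x\times y,x\times y)=g(x,x)g(y,y)-g(x,y)^2,
\end{equation}
see \cite{Br}, \cite{Gr}. Polarizing in $y$ and using that $x\times\cdot$ is skew-symmetric, we get
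\begin{equation}\label{eq:double}
x\times(x\times y)=-g(x,x)y+g(x,y)x.
\end{equation}

\begin{notation}\label{no:W}
For a hyperplane $W\subset V$, we choose $n$ with $W=n^{\perp}$ and $\lambda:=-g(n,n)\in\{-1,0,1\}$, and put
\[
\theta:=g(n,\cdot),\qquad Lx:=n\times x,\qquad \rho:=\varphi|_W,\qquad \omega:=\varphi(n,\cdot,\cdot)|_W.
\]
The pair $(\varphi,W)$ has one of four \emph{types}, and all four occur:
\begin{center}
\begin{tabular}{c|cccc}
$\varphi$ & $\G_2$ & $\G_2^*$ & $\G_2^*$ & $\G_2^*$\\
$g|_W$ & definite & signature $(2,4)$ & signature $(3,3)$ & degenerate\\
$\lambda$ & $-1$ & $-1$ & $1$ & $0$
\end{tabular}
\end{center}
We set $\bK:=\bR[j]/(j^2-\lambda)$ and $\Im(a+jb):=b$. An endomorphism $F$ acts on forms by $(F.\psi)(x_1,\ldots,x_k):=-\sum_i\psi(x_1,\ldots,Fx_i,\ldots,x_k)$.
\end{notation}

\begin{lemma}\label{le:det}
The form $\omega$ is non-zero, and there is an isomorphism $W\cong\bK^3$ which takes $L|_W$ to multiplication by $j$ and $\rho$ to $\Im\det$.
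\end{lemma}
\begin{proof}
If $\omega=0$, then $L(W)\subseteq\bR n$. So $L$ vanishes on a five-dimensional subspace of $W$, and such a subspace contains a non-null vector $x$. This gives the contradiction $0=x\times(x\times n)=-g(x,x)n$.

We have $L(V)\subseteq W$, and $L^2=\lambda$ on $W$ by \eqref{eq:double}. Thus $W$ is a $\bK$-module. For $x,z\in W$, \eqref{eq:double} also gives $\rho(x,Lx,z)=g(x,x)g(n,z)=0$, and so $\rho(Lx,y,z)=\rho(x,Ly,z)$ by polarization. Hence
\[
\Omega(x,y,z):=\rho(Lx,y,z)+j\rho(x,y,z)
\]
is alternating and $\bK$-trilinear. For $x,y\in W$ and $c:=x\times y$, we find
\[
\Omega(x,y,Lc)=g(c,L^2c)+j\,g(c,Lc)=\lambda\, g(c,c)+\omega(x,y)^2.
\]
This real number is non-zero for suitable $x,y$. If $\lambda=0$, use $\omega\neq0$. If $\lambda\neq 0$, take $x$ non-null and $y$ non-null and orthogonal to $x$ and $Lx$, and use \eqref{eq:norm}. So there are $x,y,z\in W$ with $\Omega(x,y,z)=1$. These vectors are linearly independent over $\bK$, and hence a $\bK$-basis since $\dim_{\bR}W=6$. In this basis, $\Omega=\det$.
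\end{proof}

\begin{remark}\label{re:para}
For $\lambda=1$, we have $\bK\cong\bR\oplus\bR$. The lemma then says that the $\pm1$-eigenspaces $W_{\pm}$ of $L$ are three-dimensional and that $\rho$ is the sum of a volume form on $W_+$ and one on $W_-$. As $L$ is skew-symmetric, $W_+$ and $W_-$ are totally isotropic, and so $g$ puts them in duality.
\end{remark}

\begin{lemma}\label{le:stab}
In the real basis $(e_1,e_2,e_3,je_1,je_2,je_3)$ of $\bK^3$, the real endomorphisms $D$ with $D.\Im\det=0$ form the space
\[
\sfr_{\lambda}:=\left\{\left.\begin{pmatrix}A&\lambda B\\ B&A-\tr(A)I_3\end{pmatrix}\right| A,B\in\bR^{3\times3},\ \lambda\tr(A)=\tr(B)=0\right\}.
\]
In particular, $\sfr_{\lambda}=\mathfrak{sl}(3,\bK)$ for $\lambda=\pm1$.
\end{lemma}
\begin{proof}
Write $\rho=\Im\det$, suppose that $D.\rho=0$, and put $C:=Dj-jD$. Evaluating $D.\rho$ on $(x,jx,z)$ gives $\rho(x,Cx,z)=0$. As this holds for $z$ and for $jz$, we get $x\wedge Cx=0$ in $\Lambda^2_{\bK}\bK^3$, and by polarization
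\[
Cx\wedge y=x\wedge Cy .
\]
The first of these equations shows that $Ce_i=\kappa_ie_i$ with $\kappa_i\in\bK$. The second shows that all $\kappa_i$ equal one $\kappa$, and then that $(Cx-\kappa x)\wedge e_i=0$ for all $i$. So $C$ is multiplication by $\kappa$. Since $j^2$ is real, $Cj+jC=0$, that is, $\kappa j=0$. Therefore $\kappa=cj$ for some $c\in\bR$ with $\lambda c=0$.

Let $\Pi(a+jb):=jb$ for $a,b\in\bR^3$. If $\lambda=0$, then $\Pi j-j\Pi=j$, and $\Pi.\rho=-\rho$ because each monomial of $\rho$ contains exactly one imaginary coordinate. So in every case
\[
D=M+c\,\Pi,\qquad M=A+jB\in\mathfrak{gl}(3,\bK),\qquad \lambda c=0.
\]
Any $D$ of this form satisfies $D.\rho=-\Im\big((\tr_{\bK}M+c)\det\big)$, which vanishes if and only if $c=-\tr(A)$ and $\tr(B)=0$.
\end{proof}

The remaining two lemmas are needed only for parallel structures.

\begin{lemma}\label{le:skew}
If $F\in\mathfrak{so}(V,g)$ and $(F.\varphi)|_W=0$, then $F.\varphi=0$.
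\end{lemma}
\begin{proof}
By \eqref{eq:norm}, the squared length of $e^{tF}x\times e^{tF}y$ does not depend on $t$. So $Fx\times y+x\times Fy$ is orthogonal to $x\times y$. As $F(x\times y)$ is orthogonal to $x\times y$ as well,
\begin{equation}\label{eq:FG}
(F.\varphi)(x,y,x\times y)=0\qquad\text{for all }x,y\in V.
\end{equation}
By assumption, $F.\varphi=\theta\wedge\beta$ for a two-form $\beta$. For $x,y\in W$, equation \eqref{eq:FG} becomes $\beta(x,y)\,\omega(x,y)=0$. Both factors are polynomials on $W\times W$, and $\omega\neq0$. Hence $\beta|_W=0$, and so $\theta\wedge\beta=0$.
\end{proof}

\begin{lemma}\label{le:Witt}
If $W$ is degenerate, then $V$ has a basis $(f_1,\ldots,f_7)$ such that $W=\spa{f_1,\ldots,f_6}$ and
\begin{align*}
\varphi&=-f^{156}-f^{236}+f^{245}-\tfrac12f^{127}-f^{347},\\
g&=-(f^2)^2+f^1\cdot f^7+2f^3\cdot f^6-2f^4\cdot f^5 .
\end{align*}
\end{lemma}
Here $g(f_1,f_7)=\frac12$. As in \cite{F2}, such a basis is called a \emph{Witt basis}.
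\begin{proof}
Let $f_1$ span the null line $W^{\perp}$, choose $m$ with $g(m,f_1)=1$, and put $f_2:=m\times f_1$. By \eqref{eq:norm} and \eqref{eq:double}, $g(f_2,f_2)=-1$ and $f_2\times f_1=f_1$. Apply Remark \ref{re:para} to the hyperplane $f_2^{\perp}=W_+\oplus W_-$. Extend $f_1$ to a basis $(f_1,f_5,f_6)$ of $W_+$ with $\varphi(f_1,f_5,f_6)=-1$, and let $(2f_7,-f_4,f_3)$ be the $g$-dual basis of $W_-$. Then $g$ and $W=f_1^{\perp}$ are as claimed. Since $\varphi(f_2,x,y)=\pm g(x,y)$ for $x\in W_{\pm}$, we have
\[
\varphi=-f^{156}+t\,f^{347}+f^2\wedge\left(\tfrac12f^{17}+f^{45}-f^{36}\right)
\]
for some $t\in\bR$. Thus $(f_1+f_7)\times(f_3+f_6)=-f_4-tf_5$, and \eqref{eq:norm} gives $-2t=2$.
\end{proof}

\subsection{$\G_2^{\epsilon}$-structures on Lie algebras}
We identify tensors on a Lie algebra $\g$ with left-invariant tensors on the simply-connected Lie group, and holonomy always refers to this group. The Levi-Civita connection is the map $\g\to\mathfrak{so}(\g,g)$, $x\mapsto\nabla_x$, given by Koszul's formula
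\[
2g(\nabla_xy,z)=g([x,y],z)+g([z,x],y)+g([z,y],x).
\]
For any basis $(f_i)$ of $\g$, we have
\[
\nabla_x\varphi=(\nabla_x).\varphi,\qquad d\varphi=\textstyle\sum_if^i\wedge\nabla_{f_i}\varphi,\qquad R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}.
\]
The holonomy algebra is the smallest subspace of $\mathfrak{so}(\g,g)$ which contains all $R(x,y)$ and is stable under all $[\nabla_z,\cdot\,]$, see \cite[Chapter X, Corollary 4.2]{KN}.

\subsection{Almost Abelian Lie algebras}
From now on, $\g$ is a seven-dimensional real Lie algebra with a six-dimensional Abelian ideal $\uf$. We choose $f_7\in\g\setminus\uf$ and put $D:=\ad(f_7)|_{\uf}$. Another choice of $f_7$ multiplies $D$ by a non-zero number, which affects none of the existence criteria below.

Given a $\G_2^{\epsilon}$-structure $\varphi$ on $\g$, we use Notation \ref{no:W} with $W=\uf$, call the type of $(\varphi,\uf)$ the \emph{type} of $\varphi$, and scale $f_7$ so that $\theta(f_7)=1$. For $x,y\in\uf$, set
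\[
s(x,y):=\tfrac12\big(g(Dx,y)+g(x,Dy)\big).
\]
Since $[z,x]=\theta(z)Dx$ for $z\in\g$ and $x\in\uf$, Koszul's formula gives
\begin{equation}\label{eq:LC}
\nabla_xy=s(x,y)\,n\qquad\text{for }x,y\in\uf.
\end{equation}
This determines $\nabla_x$ for $x\in\uf$, because a skew-symmetric endomorphism which vanishes on a hyperplane is zero.

\begin{proposition}\label{pro:crit}
\begin{enumerate}[(a)]
\item $\varphi$ is calibrated if and only if $D.\rho=0$.
\item $\varphi$ is parallel if and only if $D.\rho=0$ and $s(x,\cdot)\wedge\omega=0$ for all $x\in\uf$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The form $d\varphi$ vanishes on $\uf$, and $d\varphi(f_7,x,y,z)=(D.\rho)(x,y,z)$ for $x,y,z\in\uf$.

(b) For $x\in\uf$, \eqref{eq:LC} gives $(\nabla_x\varphi)|_{\uf}=-s(x,\cdot)\wedge\omega$. By Lemma \ref{le:skew}, the condition on $s$ therefore means that $\nabla_x\varphi=0$ for all $x\in\uf$. If it holds, then $d\varphi=\theta\wedge\nabla_{f_7}\varphi$. This vanishes if and only if $(\nabla_{f_7}\varphi)|_{\uf}=0$, which by the same lemma means $\nabla_{f_7}\varphi=0$.
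\end{proof}

\section{Classifications}\label{sec:class}
We say that $D$ is \emph{similar} to a real matrix if this matrix represents $D$ in some basis of $\uf$. Jordan normal forms are understood up to the order of the blocks.

\subsection{Calibrated $\G_2^{\epsilon}$-structures}\label{subsec:cal}
\begin{theorem}\label{th:cal}
The Lie algebra $\g$ has a calibrated structure of a given type if and only if $D$ is similar to an element of the corresponding space $\sfr_{\lambda}$. Explicitly:
\begin{enumerate}[(a)]
\item These conditions are equivalent:
\begin{enumerate}[(i)]
\item $\g$ has a calibrated $\G_2$-structure.
\item $\g$ has a calibrated $\G_2^*$-structure with $\uf$ of signature $(2,4)$.
\item $D$ is similar to $\left(\begin{smallmatrix}A&B\\-B&A\end{smallmatrix}\right)$ with $A,B\in\mathfrak{sl}(3,\bR)$.
\item The complex Jordan normal form of $D$ is $\diag(T,\overline T)$ for a trace-free Jordan matrix $T\in\bC^{3\times3}$.
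\end{enumerate}
\item These conditions are equivalent:
\begin{enumerate}[(i)]
\item $\g$ has a calibrated $\G_2^*$-structure with $\uf$ of signature $(3,3)$.
\item $D$ is similar to $\diag(A,B)$ with $A,B\in\mathfrak{sl}(3,\bR)$.
\item The complex Jordan normal form of $D$ is $\diag(T_1,T_2)$, where $T_1$ and $T_2$ are complex Jordan normal forms of elements of $\mathfrak{sl}(3,\bR)$.
\end{enumerate}
\item $\g$ has a calibrated $\G_2^*$-structure with degenerate $\uf$ if and only if $D$ is similar to $\left(\begin{smallmatrix}A&0\\B&A-\tr(A)I_3\end{smallmatrix}\right)$ with $A\in\mathfrak{gl}(3,\bR)$ and $B\in\mathfrak{sl}(3,\bR)$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\varphi$ is calibrated, then $D.\rho=0$, and Lemmas \ref{le:det} and \ref{le:stab} give a basis in which $D\in\sfr_{\lambda}$. Conversely, let $D$ be similar to an element of $\sfr_{\lambda}$, and take any pair $(\varphi_0,W)$ of the given type on $\bR^7$. By the same lemmas, there is an isomorphism $\Phi:\uf\to W$ such that $\Phi D\Phi^{-1}$ annihilates $\varphi_0|_W$. Extend $\Phi$ to a linear isomorphism $\g\to\bR^7$. Then $\Phi^*\varphi_0$ has the given type, and it is calibrated by Proposition \ref{pro:crit} (a).

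Parts (a), (b) and (c) are the cases $\lambda=-1$, $1$ and $0$. For (b), we use $\mathfrak{sl}(3,\bK)=\mathfrak{sl}(W_+)\oplus\mathfrak{sl}(W_-)$. The statements on Jordan normal forms hold because the real map underlying $T\in\bC^{3\times3}$ has complexification $\diag(T,\overline T)$, and real matrices which are similar over $\bC$ are similar over $\bR$.
\end{proof}

\subsection{Parallel $\G_2^{\epsilon}$-structures with non-degenerate $\uf$}\label{subsec:nondeg}
We write $M_{a,b}:=\left(\begin{smallmatrix}a&b\\-b&a\end{smallmatrix}\right)$ for the real matrix corresponding to $a+ib$, and $J_m(\mu)$ for the Jordan block of size $m$ with eigenvalue $\mu$.

\begin{theorem}\label{th:nondeg}
\begin{enumerate}[(a)]
\item $\g$ has a parallel $\G_2$-structure if and only if $D$ is similar to $\diag(M_{0,a},M_{0,b},M_{0,-a-b})$ for some $a,b\in\bR$.
\item $\g$ has a parallel $\G_2^*$-structure with $\uf$ of signature $(2,4)$ if and only if $D$ is similar to one of
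\begin{gather*}
\diag(M_{a,b},M_{-a,b},M_{0,-2b}),\qquad \diag(M_{0,c},M_{0,d},M_{0,-c-d}),\\
\begin{pmatrix}M_{0,e}&I_2&0\\0&M_{0,e}&0\\0&0&M_{0,-2e}\end{pmatrix},\qquad
\begin{pmatrix}0&I_2&0\\0&0&I_2\\0&0&0\end{pmatrix},
\end{gather*}
where $a,b,c,d,e\in\bR$ and $a\neq0$.
\item $\g$ has a parallel $\G_2^*$-structure with $\uf$ of signature $(3,3)$ if and only if the complex Jordan normal form of $D$ is $\diag(T_1,T_2)$, where $T_1$ is that of an element of $\mathfrak{sl}(3,\bR)$ and $T_2$ arises from $T_1$ by negating the diagonal.
\item Every parallel $\G_2^{\epsilon}$-structure with non-degenerate $\uf$ is flat.
\end{enumerate}
\end{theorem}
\begin{proof}
Here $L^2=\pm1$ on $\uf$, so $\omega=g(L\cdot,\cdot)$ is non-degenerate and $s(x,\cdot)\wedge\omega=0$ forces $s(x,\cdot)=0$. By Proposition \ref{pro:crit}, $\varphi$ is parallel if and only if
\[
D\in\mathfrak{sl}(3,\bK)\cap\mathfrak{so}(\uf,g).
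\]
In this case, $\nabla_x=0$ for all $x\in\uf$ by \eqref{eq:LC}. As $[\g,\g]\subseteq\uf$, we get $R=0$, which is (d).

If $\lambda=-1$, then $L$ is an orthogonal complex structure on $\uf$, and the intersection above is $\mathfrak{su}(3)$ or $\mathfrak{su}(1,2)$, according to the type. If $\lambda=1$, it consists of the matrices $\diag(A,-A^t)$, $A\in\mathfrak{sl}(3,\bR)$, in dual bases of $W_+$ and $W_-$. Pulling back a model as in the proof of Theorem \ref{th:cal}, we see that a parallel structure of a given type exists if and only if $D$ is similar to an element of the respective algebra. This proves (a) and (c).

For (b), we have to show that the Jordan normal forms in $\mathfrak{su}(1,2)$ are
\[
\diag(a+ib,-a+ib,-2ib),\quad \diag(ic,id,-ic-id),\quad \diag(J_2(ie),-2ie),\quad J_3(0).
\]
The spectrum of an element of $\mathfrak{su}(1,2)$ is invariant under $\mu\mapsto-\overline{\mu}$. If it is not purely imaginary, we get the first form. The other three are all the trace-free Jordan matrices with imaginary spectrum. Conversely, the second form lies in $\mathfrak{su}(1,2)$. Let $H_m$ be the $m\times m$-matrix with ones on the antidiagonal and zeros elsewhere. Then $\diag(a+ib,-a+ib)$ is skew-Hermitian for $H_2$, and $iJ_m(e)$, which is similar to $J_m(ie)$, is skew-Hermitian for $H_m$. Since $\diag(H_2,1)$ and $H_3$ have signature $(1,2)$ up to sign, the other three forms occur as well.
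\end{proof}

\subsection{Parallel $\G_2^*$-structures with degenerate $\uf$}\label{subsec:deg}
Let $J:=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and note that $JA+A^tJ=\tr(A)J$ for all $A\in\bR^{2\times2}$.

\begin{theorem}\label{th:deg}
Let $\varphi$ be a $\G_2^*$-structure on $\g$ with degenerate $\uf$, and let $(f_1,\ldots,f_7)$ be any Witt basis. Then $\varphi$ is parallel if and only if, in the basis $(f_1,\ldots,f_6)$,
\begin{equation}\label{eq:D}
D=\begin{pmatrix}-\tr(A)&-\tr(B)&v^t&w^t\\0&0&0&v^t\\0&Jv&A-\tr(A)I_2&B\\0&0&0&A\end{pmatrix}
\end{equation}
for some $A,B\in\bR^{2\times2}$ and $v,w\in\bR^2$. In this case, the holonomy is Abelian of dimension at most two. More precisely, put
\[
S:=\tfrac12(B^tJ-JB),\qquad Q:=-\big(A^tS+SA+\tr(A)S\big).
\]
Then the holonomy algebra is isomorphic to $\im Q+A^t(\im Q)\subseteq\bR^2$, and $g$ is locally symmetric if and only if $A^tQ+QA+2\tr(A)Q=0$.
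\end{theorem}
\begin{proof}
Take $n=2f_1$, so that $\theta=f^7$ and $\omega=-2f^{56}$. In the $\bK$-valued coordinates $f^2+jf^1$, $f^5+jf^3$, $f^6+jf^4$ on $\uf$, we have $\rho=-\Im\det$. So $D.\rho=0$ means that $D\in\sfr_0$ in the basis $(f_2,f_5,f_6,f_1,f_3,f_4)$. In the basis $(f_1,\ldots,f_6)$, this reads
\[
D=\begin{pmatrix}-\tr(A)&-\tr(B)&v^t&w^t\\0&a&0&v^t\\p&q&A-(a+\tr(A))I_2&B\\0&p&0&A\end{pmatrix}
\]
with additional parameters $a\in\bR$ and $p,q\in\bR^2$. The Gram matrix of $g|_{\uf}$ is $\Gamma=\diag\left(0,-1,\left(\begin{smallmatrix}0&J\\-J&0\end{smallmatrix}\right)\right)$, so the symmetric matrix of $2s$ is
\[
\Gamma D+(\Gamma D)^t=\begin{pmatrix}0&*&*&*\\0&-2a&*&*\\0&Jp&0&*\\-Jp&-Jq-v&aJ&2S\end{pmatrix}.
\]
The condition $s(x,\cdot)\wedge f^{56}=0$ for all $x\in\uf$ says that only the block $2S$ may be non-zero, that is, $a=0$, $p=0$ and $q=Jv$. By Proposition \ref{pro:crit}, this proves the first claim.

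Now let $\varphi$ be parallel. For $x\in\uf$, put $\bar x:=(f^5(x),f^6(x))^t$, so that $s(x,y)=\bar x^tS\bar y$ and $\overline{Dx}=A\bar x$. For $\xi\in\bR^2$, let $\widehat{\xi}$ be the skew-symmetric endomorphism of $\g$ with $\widehat\xi(y)=(\xi^t\bar y)\,n$ for $y\in\uf$, namely
\[
\widehat\xi=\xi_1\left(2f^5\otimes f_1+f^7\otimes f_4\right)+\xi_2\left(2f^6\otimes f_1-f^7\otimes f_3\right).
\]
Each $\widehat\xi$ maps $\g$ into $E:=\spa{f_1,\ldots,f_4}$ and vanishes on $E$. Hence the $\widehat\xi$ commute. By \eqref{eq:LC}, $\nabla_x=\widehat{S\bar x}$ for $x\in\uf$.

Let $P:=\nabla_{f_7}$. For $y\in\uf$, we have $Py=Dy+\nabla_yf_7$, where $\nabla_yf_7\in E$ and $\nabla_n=0$. So $P$ preserves $\uf$, $\overline{Py}=A\bar y$ and $Pn=-\tr(A)n$. Comparing both sides on $\uf$, we obtain
\begin{equation}\label{eq:P}
[P,\widehat\xi\,]=-\big(A^t\xi+\tr(A)\xi\big)^{\wedge}.
\end{equation}
Therefore, for $x,y\in\uf$,
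\[
R(x,y)=0,\qquad R(f_7,x)=[P,\nabla_x]-\nabla_{Dx}=\widehat{Q\bar x}.
\]
By \eqref{eq:P}, the holonomy algebra consists of the $\widehat\xi$ with $\xi$ in the smallest $A^t$-invariant subspace of $\bR^2$ containing $\im Q$. This subspace is $\im Q+A^t(\im Q)$.

Finally, $(\nabla_zR)(x,y)=[\nabla_z,R(x,y)]-R(\nabla_zx,y)-R(x,\nabla_zy)$. For $z\in\uf$, all three terms vanish, since the $\widehat\xi$ commute, $\nabla_z(\g)\subseteq E$ and $R(E,\cdot)=0$. For $z=f_7$, they vanish if $x,y\in\uf$. As $\theta(Pf_7)=-g(Pn,f_7)=\tr(A)$, the remaining component is
\[
(\nabla_{f_7}R)(f_7,x)=-\big((A^tQ+QA+2\tr(A)Q)\bar x\big)^{\wedge},\qquad x\in\uf.\qedhere
\]
\end{proof}

The nilpotent case is now a substitution.

\begin{theorem}\label{th:nil}
Let $\g$ be nilpotent. A three-form on $\g$ is a parallel $\G_2^*$-structure with degenerate $\uf$ if and only if it has a Witt basis in which \eqref{eq:D} holds with $A=\left(\begin{smallmatrix}0&\delta\\0&0\end{smallmatrix}\right)$, $\delta\in\{-1,0,1\}$, and some $B=(b_{ik})$, $v$, $w$. If $\delta=0$, then $g$ is flat. If $\delta\neq0$, then:
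\begin{enumerate}[(i)]
\item the holonomy is two-dimensional if and only if $b_{21}\neq0$;
\item it is one-dimensional if and only if $b_{21}=0$ and $b_{11}\neq b_{22}$;
\item $g$ is flat if and only if $b_{21}=0$ and $b_{11}=b_{22}$;
\item $g$ is locally symmetric if and only if $b_{21}=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
In the order $f_1;\,f_3,f_4;\,f_2;\,f_5,f_6$, the matrix \eqref{eq:D} is block triangular with diagonal blocks $-\tr(A)$, $A-\tr(A)I_2$, $0$, $A$. So $\g$ is nilpotent if and only if $A$ is. Transforming $(f_3,f_4)$ and $(f_5,f_6)$ by the same element of $\mathrm{SL}(2,\bR)$ gives another Witt basis and conjugates $A$. If $A\neq0$ is nilpotent, choose $y\in\bR^2$ with $\delta:=\det(Ay,y)=\pm1$. The basis $(\delta Ay,y)$ has determinant one and puts $A$ into the stated form.

For this $A$, we compute
\begin{gather*}
S=\begin{pmatrix}-b_{21}&\frac12(b_{11}-b_{22})\\ \frac12(b_{11}-b_{22})&b_{12}\end{pmatrix},\qquad
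Q=\delta\begin{pmatrix}0&b_{21}\\b_{21}&b_{22}-b_{11}\end{pmatrix},\\
A^tQ+QA=\diag(0,2\delta^2b_{21}).
\end{gather*}
If $\delta b_{21}\neq0$, then $Q$ is invertible. Otherwise $A^tQ=0$, and the dimension of the holonomy is the rank of $Q$. All claims now follow from Theorem \ref{th:deg}.
\end{proof}

\begin{thebibliography}{BFK}
\bibitem[BFK]{BFK} V. del Barco, A. C. Ferreira, I. Kath, \emph{Left-invariant $\G_2^*$-structures of type III}, arXiv:2506.14031.
\bibitem[Br]{Br} R. L. Bryant, \emph{Metrics with exceptional holonomy}, Ann. of Math. (2) \textbf{126} (1987), 525--576.
\bibitem[Ca]{Ca} E. Calabi, \emph{Construction and properties of some 6-dimensional almost complex manifolds}, Trans. Amer. Math. Soc. \textbf{87} (1958), 407--438.
\bibitem[FG]{FG} M. Fern\'andez, A. Gray, \emph{Riemannian manifolds with structure group $\G_2$}, Ann. Mat. Pura Appl. (4) \textbf{132} (1982), 19--45.
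\bibitem[FK]{FK} A. Fino, I. Kath, \emph{Holonomy groups of $\G_2^*$-manifolds}, Trans. Amer. Math. Soc. \textbf{371} (2019), 7725--7755.
\bibitem[F1]{F1} M. Freibert, \emph{Cocalibrated structures on Lie algebras with a codimension one Abelian ideal}, Ann. Global Anal. Geom. \textbf{42} (2012), 537--563.
\bibitem[F2]{F2} M. Freibert, \emph{Calibrated and parallel structures on almost Abelian Lie algebras}, arXiv:1307.2542.
\bibitem[F3]{F3} M. Freibert, \emph{Torsion-free $H$-structures on almost Abelian solvmanifolds}, arXiv:2412.11316.
\bibitem[Gr]{Gr} A. Gray, \emph{Vector cross products on manifolds}, Trans. Amer. Math. Soc. \textbf{141} (1969), 465--504.
\bibitem[H]{H} N. Hitchin, \emph{The geometry of three-forms in six dimensions}, J. Differential Geom. \textbf{55} (2000), 547--576.
\bibitem[K]{K} I. Kath, \emph{Indefinite symmetric spaces with $\G_{2(2)}$-structure}, J. Lond. Math. Soc. (2) \textbf{87} (2013), 853--876.
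\bibitem[KN]{KN} S. Kobayashi, K. Nomizu, \emph{Foundations of differential geometry, Vol. II}, Interscience, New York, 1969.
\bibitem[L]{L} J. Lauret, \emph{Laplacian flow of homogeneous $\G_2$-structures and its solitons}, arXiv:1602.08367.
\bibitem[Mo]{Mo} A. J. Moreno, \emph{Harmonic $\G_2$-structures on almost Abelian Lie groups}, arXiv:2212.05168.
\bibitem[P]{P} S. T. Pindiprolu, \emph{Closed $\G_2$-structures with fixed metric: compactness and almost-abelian fibres}, arXiv:2611.26292.
\bibitem[SW]{SW} K. Sagerschnig, T. Willse, \emph{The geometry of almost Einstein $(2,3,5)$ distributions}, arXiv:1606.01069.
\bibitem[V]{V} J. Van\v{z}ura, \emph{Special $n$-forms on a $2n$-dimensional vector space}, preprint, Institute of Mathematics, Czech Academy of Sciences.
\end{thebibliography}

\end{document}
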